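\documentclass[12pt, a4paper]{amsart}

\usepackage[hmargin=30mm, vmargin=25mm, includefoot, twoside]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Q}[thm]{Question}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\newtheorem{alphcor}[alphthm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{alphdefn}[alphthm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\NN{\mathbb{N}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\EE{\mathbb{E}}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\M{\mathcal{M}}
\def\Hi{\mathcal{H}}
\def\B{\mathfrak{B}}
\def\K{\mathfrak{K}}
\def\cont{\mathfrak{c}}
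\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Separable representations and ghostly ideals]{Separable representations, the Kadison--Singer theorem and ghostly ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that if a $C^*$-algebra lies between $\ell^\infty(X)$ and $\B(\ell^2(X))$ for a countable set $X$, then each of its representations on a separable Hilbert space is of type I and is induced from $\ell^\infty(X)$. For the uniform Roe algebra of any metric space of bounded geometry, the irreducible ones are precisely the limit operator representations. As an application, we characterise geometric ideals, ghostly ideals and Property A in purely $C^*$-algebraic terms. For instance, an ideal is ghostly if and only if it is an intersection of kernels of separable representations. The main ingredient is an extension of the Kadison--Singer theorem to non-pure states: a state on $\ell^\infty(X)$ with separable GNS space extends uniquely to $\B(\ell^2(X))$ if and only if it is singular to its image under every bijection between disjoint subsets of $X$.
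\end{abstract}

\maketitle

\parskip 4pt

\noindent\textit{Mathematics Subject Classification} (2020): 46L30, 46L05, 47L20, 51F30.\\
\textit{Keywords: Uniform Roe algebras, Ghostly ideals, Limit operators, Separable representations, Kadison--Singer problem}

\section{Introduction}\label{sec:intro}

The uniform Roe algebra $C^*_u(X)$ of a discrete metric space $X$ of bounded geometry is the norm closure of the finite propagation operators on $\ell^2(X)$. It comes from index theory on open manifolds (see \cite{Roe03}), and it determines $X$ up to coarse equivalence \cite{BBFKVW22}. Each point $\omega$ of the Stone-\v{C}ech compactification $\beta X$ gives an irreducible representation $\Phi_\omega$ of $C^*_u(X)$, which sends an operator to its \emph{limit operator} at $\omega$ \cite{SW17}.

When $X$ has Yu's Property A, these representations detect every ideal, by work of Chen and Wang \cite{CW04, CW05}. Otherwise they do not. Roe and Willett \cite{RW14} showed that there are then non-compact \emph{ghosts}, that is, operators whose limit operators at the boundary all vanish. Such operators are behind the counterexamples to the coarse Baum-Connes conjecture in \cite{HLS02}.

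For general $X$, Wang and Zhang \cite{WZ23} grouped the ideals into lattices $\mathfrak{I}_U$, indexed by the invariant open subsets $U$ of $\beta X$. They showed that $\mathfrak{I}_U$ has a least element, the \emph{geometric ideal} $I(U)$, and a greatest element, the \emph{ghostly ideal} $\tilde{I}(U)$. Limit operators cannot distinguish two members of $\mathfrak{I}_U$, and Guo, Qian and Wang \cite{GQW26} recently found new intermediate ideals by a rank invariant. On the side of representations, Braga, Buss and Exel \cite{BBE26} proved that $\omega \mapsto \Phi_\omega$ embeds the orbit space of $\beta X$ into the spectrum of $C^*_u(X)$.

This leaves a basic problem. What are the other representations, and what singles out the limit operators and the ghostly ideals inside the abstract $C^*$-algebra? Call a representation \emph{separable} if its Hilbert space is separable. By Glimm's theorem \cite{Gli61}, a separable $C^*$-algebra which is not of type I has separable factor representations of types II and III. Already $C^*_u(\ZZ)$ contains all the irrational rotation algebras, so one might expect the same here.

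We prove that the opposite is true, and that no metric is needed. Write $E$ for the diagonal conditional expectation of $\B(\ell^2(X))$ onto $\ell^\infty(X) = C(\beta X)$.

\begin{alphthm}[Theorem \ref{thm:main}]\label{introthm:main}
Let $X$ be a countable set and $\A$ be any $C^*$-algebra with $\ell^\infty(X) \subseteq \A \subseteq \B(\ell^2(X))$. Then every separable representation of $\A$ is of type I, and is induced through $E$ from a representation of $\ell^\infty(X)$. If it is irreducible, then it is the GNS representation of the state $T \mapsto E(T)(\omega)$ for some $\omega \in \beta X$.
\end{alphthm}

The closest precedents that we know concern von Neumann algebras. The Calkin algebra has no separable representation \cite{Cal41}, and separable representations of large classes of von Neumann algebras are automatically normal (see \cite{FF57, Ake70}). In Theorem \ref{introthm:main} only the diagonal is assumed to be weakly closed, and $\ell^\infty(X)$ itself has many singular separable representations, including diffuse ones.

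For uniform Roe algebras we obtain a stronger statement. Here $\CC_u[X]$ is the algebra of finite propagation operators and $\cont$ is the cardinality of the continuum.

\begin{alphthm}[Theorem \ref{thm:Roe}]\label{introthm:Roe}
Let $X$ be a discrete metric space of bounded geometry. Every representation of $\CC_u[X]$ of dimension less than $\cont$ extends to $C^*_u(X)$, is of type I and is induced from $\ell^\infty(X)$. An irreducible representation of $C^*_u(X)$ either is equivalent to some $\Phi_\omega$ or has dimension $\cont$.
\end{alphthm}

In particular, the image of the embedding in \cite{BBE26} is exactly the separable part of the spectrum. As an application, the lattices $\mathfrak{I}_U$ and their extreme elements can be described without reference to the metric, the diagonal or $\beta X$.

\begin{alphthm}[Theorem \ref{thm:ideals}]\label{introthm:ideals}
Let $X$ be a discrete metric space of bounded geometry and $I, J$ be ideals in $C^*_u(X)$.
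\begin{enumerate}
 \item $I$ and $J$ lie in the same lattice $\mathfrak{I}_U$ if and only if they are annihilated by the same separable representations.
 \item $I$ is ghostly if and only if it is an intersection of kernels of separable representations.
 \item $J$ is geometric if and only if every non-zero quotient of the $C^*$-algebra $J$ has a non-zero separable representation.
\end{enumerate}
\end{alphthm}

Thus the ghosts are exactly the operators which vanish in all separable representations of the corona $C^*_u(X)/\K(\ell^2(X))$, and $X$ has Property A if and only if these representations separate the points of the corona (Corollary \ref{cor:A}). We also show that $C^*_u(X)$ and the uniform quasi-local algebra have the same separable representations (Corollary \ref{cor:ql}), although the two algebras can differ \cite{Oza23}. We do not classify the ideals inside a given $\mathfrak{I}_U$. Theorem \ref{introthm:ideals} shows that separable representations cannot do so.

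The proof of Theorem \ref{introthm:main} rests on two results about states on $\ell^\infty(X)$, that is, probability measures on $\beta X$.

\begin{alphdefn}[Definition \ref{defn:wandering}]
A measure $\mu$ on $\beta X$ is \emph{separable} if $L^2(\mu)$ is separable. It is \emph{wandering} if $t_*\mu \perp \mu$ for every bijection $t$ between two disjoint subsets of $X$.
\end{alphdefn}

The first result says that small measures have no conservative part, in the sense of the Hopf decomposition.

\begin{alphthm}[Theorem \ref{thm:decomposition}]\label{introthm:decomposition}
Every measure $\mu$ on $\beta X$ with $\dim L^2(\mu) < \cont$ is a countable sum of mutually singular wandering measures.
\end{alphthm}

The second concerns the problem of Kadison and Singer \cite{KS59}. Marcus, Spielman and Srivastava \cite{MSS15} proved that each point mass on $\beta X$ has a unique extension to a state on $\B(\ell^2(X))$. We determine all separable measures with this property. They include non-atomic ones (Example \ref{ex:nonatomic}).

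\begin{alphthm}[Theorem \ref{thm:KS}]\label{introthm:KS}
For a separable probability measure $\mu$ on $\beta X$, the following are equivalent:
\begin{enumerate}
 \item $\mu$ is wandering;
 \item for any $T \in \B(\ell^2(X))$ with zero diagonal and any $\varepsilon>0$, there is $A \subseteq X$ with $\mu(\overline{A}) > 1-\varepsilon$ and $\|\chi_A T \chi_A\| \leq \varepsilon$;
 \item $\mu$ has a unique extension to a state on $\B(\ell^2(X))$.
\end{enumerate}
\end{alphthm}

The paving form of the Kadison--Singer theorem \cite{And79, MSS15} cuts $X$ into many sets on which $T$ is small, and each of them may have small measure. Condition (2) asks for a single set of almost full measure. We obtain it from the higher rank version of the theorem in \cite{MSS15}, by a diagonal argument against a countable dense set of colourings.

These results also bear on Anderson's conjecture \cite{And81} that every pure state on $\B(\ell^2(X))$ is \emph{diagonalisable}, that is, an ultralimit of vector states along an orthonormal basis. The conjecture is false \cite{AW08, Kos20}. We show that all counterexamples are far from being multiplicative on atomic masas.

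\begin{alphcor}[Corollary \ref{cor:pure}]
A pure state on $\B(\ell^2(X))$ is diagonalisable if and only if its restriction to some atomic masa has a separable GNS space.
\end{alphcor}

Section \ref{sec:pre} fixes notation and states the results that we quote. Theorem \ref{introthm:decomposition} is proved in Section \ref{sec:wandering} and Theorem \ref{introthm:KS} in Section \ref{sec:KS}. We combine them in Section \ref{sec:reps} to obtain Theorem \ref{introthm:main}. Section \ref{sec:Roe} treats uniform Roe algebras and contains Theorems \ref{introthm:Roe} and \ref{introthm:ideals}. We close with two questions in Section \ref{sec:questions}.

\section{Preliminaries}\label{sec:pre}

\subsection{Standard notation}
Throughout, $X$ is a countably infinite set and $\NN=\{1,2,\dots\}$. For $T \in \B(\ell^2(X))$ we write $T(x,y)=\langle T\delta_y,\delta_x\rangle$ and $E(T)(x)=T(x,x)$. We identify $\ell^\infty(X)$ with the diagonal operators and with $C(\beta X)$. For $A \subseteq X$, the projection onto $\ell^2(A)$ is $\chi_A$, and $T_A:=\chi_A T\chi_A$. The clopen subsets of $\beta X$ are the closures $\overline{A}$ with $A \subseteq X$, and they separate disjoint compact sets. A map between subsets of $X$ and its continuous extension to their closures are denoted by the same letter.

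Ideals are closed and two-sided. Representations are non-degenerate $\ast$-representations by bounded operators. A representation is \emph{of type I} if its image generates a von Neumann algebra of type I.

\subsection{Measures on the Stone-\v{C}ech compactification}
A \emph{measure} is a finite positive Radon measure on $\beta X$. For $A \subseteq X$ we abbreviate $\mu(\overline{A})$ to $\mu(A)$.

A \emph{shift} is a bijection $t: D \to R$ between disjoint subsets of $X$. We write $t_*\mu$ for the image of $\mu|_{\overline{D}}$ under the homeomorphism $t:\overline{D} \to \overline{R}$. The partial isometry $V_t$ sends $\delta_x$ to $\delta_{t(x)}$ for $x\in D$, and to $0$ for $x \notin D$.

\begin{defn}\label{defn:wandering}
A measure $\mu$ is \emph{separable} if $L^2(\mu)$ is separable, and \emph{wandering} if $t_*\mu \perp \mu$ for every shift $t$.
\end{defn}

Both properties pass to absolutely continuous measures, and point masses have both.

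\begin{lem}\label{lem:independent}
Let $\mu$ be wandering and $\varepsilon>0$. Every loopless graph of bounded degree on $X$ has an independent set $A$ with $\mu(X \setminus A)<\varepsilon$.
\end{lem}

\begin{proof}
The edges split into finitely many matchings. By taking intersections, it suffices to treat one matching, which we orient to get a shift $t$. Since $t_*\mu \perp \mu$, regularity gives $B \subseteq X$ with $\mu(X \setminus B)<\varepsilon/2$ and $\mu(t^{-1}(B))=t_*\mu(B)<\varepsilon/2$. Take $A:=B \setminus t^{-1}(B)$.
\end{proof}

\subsection{Sums of random positive matrices}
The next theorem is due to Marcus, Spielman and Srivastava \cite{MSS15} for matrices of rank one. The general case was announced by M.~Cohen and proved by Br\"and\'en \cite{Bra18} and Bownik \cite{Bow23}. We quote it from \cite[Theorem 1.1]{Bow24}.

\begin{thm}\label{thm:MSS}
Let $\theta>0$, and let $Y_1,\dots,Y_m$ be independent random positive semidefinite $d\times d$ matrices taking finitely many values. Suppose that $\sum_i \EE Y_i \leq 1$ and $\EE \tr Y_i \leq \theta$ for all $i$. Then $\|\sum_i Y_i\| \leq (1+\sqrt{\theta})^2$ with positive probability.
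\end{thm}

\subsection{Induced representations}
Let $\A$ be a $\ast$-algebra with $\ell^\infty(X) \subseteq \A \subseteq \B(\ell^2(X))$, and $\sigma$ be a representation of $\ell^\infty(X)$ on $\Hi_0$. Equip the algebraic tensor product $\A \odot \Hi_0$ with the form
\begin{equation}\label{EQ:induced}
\langle S \otimes \zeta, T \otimes \zeta' \rangle := \langle \sigma(E(T^*S))\zeta, \zeta'\rangle.
\end{equation}
The \emph{induced representation} $\Ind\sigma$ is given by left multiplication on the separated completion. It is the minimal Stinespring dilation of $\sigma \circ E$. It is contractive for the operator norm, so it extends to the closure of $\A$. When $\sigma$ is evaluation at $\omega \in \beta X$, we get the GNS representation $\pi_\omega$ of the state $T \mapsto E(T)(\omega)$.

Let $F \subseteq \beta X$ be the closed set with $\ker\sigma=C_0(\beta X \setminus F)$. By (\ref{EQ:induced}), an operator $T$ lies in the kernel of $\Ind\sigma$ if and only if $E(S^*T^*TS)$ vanishes on $F$ for all $S\in\A$. Hence
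\begin{equation}\label{EQ:kernel}
\ker (\Ind\sigma) = \bigcap_{\omega \in F} \ker \pi_\omega.
\end{equation}

\subsection{Uniform Roe algebras and their ideals}\label{ssec:Roe}
As in \cite{SW17, WZ23}, a \emph{space} is a metric space $(X,d)$ whose set of distances is discrete and whose balls of any fixed radius have uniformly bounded cardinality. The operators $T$ with $\sup\{d(x,y): T(x,y)\neq 0\}<\infty$ form a $\ast$-algebra $\CC_u[X]$, with closure $C^*_u(X)$. The condition on distances is harmless, since replacing $d$ by $\lceil d\rceil$ changes neither algebra.

A \emph{partial translation} is a bijection $t$ between subsets of $X$ with $\sup_x d(x,t(x))<\infty$. Partial translations act on $\beta X$, and the orbit of $\omega$ is a countable set $X(\omega)$, the \emph{limit space} at $\omega$. The limit operator representation $\Phi_\omega$ acts on $\ell^2(X(\omega))$ \cite{SW17}; for $\omega \in X$ it is the identity representation. The vector $\delta_\omega$ is cyclic and $\langle \Phi_\omega(T)\delta_\omega,\delta_\omega\rangle=E(T)(\omega)$. So $\Phi_\omega$ is separable and equivalent to $\pi_\omega$.

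An ideal is \emph{geometric} if its intersection with $\CC_u[X]$ is dense in it. To each ideal $I$, Chen and Wang \cite{CW04} attach the invariant open set
\[
U(I):=\bigcup_{T\in I,\ \varepsilon>0}\overline{\{x \in X: |T(x,y)|\geq\varepsilon \text{ for some } y\}}.
\]
For an invariant open set $U \subseteq \beta X$, let $\mathfrak{I}_U$ be the set of ideals $I$ with $U(I)=U$.

\begin{prop}[{\cite{CW04}, \cite[Theorem 5.4 and Proposition 5.6]{WZ23}}]\label{prop:WZ}
The set $\mathfrak{I}_U$ has a least element $I(U)$, which contains $C_0(U)$ and is its only geometric member. It has a greatest element
\[
\tilde{I}(U)=\bigcap_{\omega \in \beta X \setminus U}\ker\Phi_\omega.
\]
\end{prop}

The ideals $\tilde{I}(U)$ are called \emph{ghostly}. For $U=X$, the ideal $I(X)$ is the algebra $\K(\ell^2(X))$ of compact operators and $\tilde{I}(X)$ is the ideal of ghosts. We use Property A only through the following characterisation.

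\begin{prop}[{\cite{CW05, RW14}; see \cite[Proposition 7.1]{WZ23}}]\label{prop:RW}
A space $X$ has Property A if and only if $I(U)=\tilde{I}(U)$ for all invariant open $U$, if and only if $I(X)=\tilde{I}(X)$.
\end{prop}

\section{Wandering measures}\label{sec:wandering}

In this section we prove Theorem \ref{introthm:decomposition}. A measure without a wandering part can be folded in two, and the folding can be repeated indefinitely. This produces a sequence of Rademacher-type functions. Their infinite products can be formed in $\ell^\infty(X)$, and they give continuum many separated vectors.

\begin{defn}
A measure $\nu$ is \emph{recurrent} if no non-zero wandering measure is absolutely continuous with respect to $\nu$. Equivalently, $\nu|_C$ is not wandering for any non-null Borel set $C$.
\end{defn}

\begin{lem}\label{lem:permanence}
Recurrence is preserved by restriction to Borel sets, by finite sums and by images under shifts.
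\end{lem}

\begin{proof}
Restrictions are clear. If $0\neq\lambda \ll \nu_1+\nu_2$ is wandering, then for some $i$ the part of $\lambda$ which is absolutely continuous with respect to $\nu_i$ is non-zero, and it is wandering. This handles sums.

Let $s: D\to R$ be a shift, $\nu$ be recurrent and $\lambda \ll s_*\nu$ be wandering. Then $\lambda':=s^{-1}_*\lambda \ll \nu$ is carried by $\overline{D}$. To check that $t_*\lambda' \perp \lambda'$ for a shift $t$, we may therefore assume that the domain and range of $t$ lie in $D$. Now $sts^{-1}$ is a shift, so $(sts^{-1})_*\lambda\perp\lambda$, which gives $t_*\lambda' \perp \lambda'$. Hence $\lambda'$ is wandering, so $\lambda'=0$ and $\lambda=0$.
\end{proof}

A \emph{balanced pair} for $\nu$ consists of a shift $t$ and a non-null compact set $K \subseteq \overline{\dom t}$ such that
\begin{equation}\label{EQ:balanced}
\tfrac13\,\nu(Z) \leq \nu(tZ) \leq 3\,\nu(Z) \quad \text{for all Borel sets } Z \subseteq K.
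\end{equation}
The next lemma is a form of Maharam's recurrence theorem for Radon--Nikodym derivatives \cite{Mah64}. As there are uncountably many shifts, we give a direct proof.

\begin{lem}\label{lem:balanced}
Let $\nu$ be recurrent and $C$ be a non-null Borel set. Then there is a balanced pair $(t,K)$ with $K \cup tK \subseteq C$.
\end{lem}

\begin{proof}
If $(t,K)$ is balanced for $\nu|_C$, then $K\cap C\cap t^{-1}C$ is non-null, and any non-null compact subset of it will do. So it suffices to show that a non-zero recurrent measure $\nu$ has a balanced pair. Suppose that it has none. We first note:
\begin{itemize}
\item[($\ast$)] Let $u$ be a bijection between subsets of $X$, and $B\subseteq\overline{\dom u}$ be a Borel set with $uB\cap B=\emptyset$. If $\frac13\nu(Z)\leq\nu(uZ)\leq3\nu(Z)$ for all Borel $Z\subseteq B$, then $B$ is null.
\end{itemize}
Indeed, otherwise take a non-null compact $K\subseteq B$, and $A\subseteq X$ with $K\subseteq\overline{A}$ and $uK\cap\overline{A}=\emptyset$. The restriction of $u$ to $A\cap u^{-1}(X\setminus A)$ is a shift, and it forms a balanced pair with $K$.

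Call $(t,B)$ \emph{expanding} if $t$ is a shift, $B\subseteq\overline{\dom t}$ is a non-null Borel set and $t_*(\nu|_B)\leq\frac13\nu$. We claim that each non-null Borel set $C$ contains such a set $B$. As $\nu|_C$ is not wandering, there is a shift $t$ with $t_*(\nu|_C)\not\perp\nu|_C$. By the Lebesgue decomposition, there is a non-null Borel set $B'\subseteq C\cap t(C\cap\overline{\dom t})$ on which $t_*\nu=g\nu$ with $0<g<\infty$. By ($\ast$) we have $g\notin[\frac13,3]$ almost everywhere on $B'$. If $B'':=B'\cap\{g<\frac13\}$ is non-null, then $(t,t^{-1}B'')$ is expanding. Otherwise $(t^{-1},B')$ is expanding. This proves the claim.

By exhaustion, there are countably many expanding pairs $(t_i,B_i)$ such that the $B_i$ are disjoint and have conull union. Write $(t_i)_*(\nu|_{B_i})=g_i\nu$, where $0\leq g_i\leq\frac13$ and $g_i=0$ outside $t_iB_i$. For $i\neq j$, put
\[
Z_{ij}:=\{g_i>0,\ g_j>0,\ \tfrac13\leq g_i/g_j\leq 3\}.
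\]
For Borel $Z\subseteq Z_{ij}$ we have $\nu(t_i^{-1}Z)=\int_Z g_i\,d\nu$ and $\nu(t_j^{-1}Z)=\int_Z g_j\,d\nu$. The bijection $t_j^{-1}t_i$ maps $t_i^{-1}Z_{ij}\subseteq B_i$ into $B_j$, so ($\ast$) shows that $Z_{ij}$ is null.

Thus at almost every point, the non-zero values $g_i$ are at most $\frac13$ and any two of them differ by a factor greater than $3$. Hence $\sum_i g_i\leq\sum_{k\geq1}3^{-k}=\frac12$ almost everywhere. Integrating gives
\[
\nu(\beta X)=\sum_i\nu(B_i)=\sum_i\int g_i\,d\nu\leq\tfrac12\,\nu(\beta X),
\]
a contradiction.
\end{proof}

\begin{lem}\label{lem:folding}
Let $\nu$ be a recurrent probability measure. There are maps $p:X\to X$ and $r:X\to\{\pm1\}$ such that $p_*\nu$ is recurrent and
\[
\Big|\int r\cdot(h\circ p)\,d\nu\Big|\leq\tfrac34 \quad\text{for all } h\in\ell^\infty(X) \text{ with } \|h\|_\infty\leq1.
\]
\end{lem}

\begin{proof}
Take a maximal family of balanced pairs $(t_i,K_i)$ for which all the sets $K_i$ and $t_iK_i$ are mutually disjoint. It is countable, and these sets have conull union by Lemma \ref{lem:balanced}. Keep finitely many pairs, of total mass $m\geq\frac12$.

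Choose mutually disjoint clopen neighbourhoods $\overline{P_i}$ of $K_i$ and $\overline{Q_i}$ of $t_iK_i$. The restrictions of the $t_i$ to $P_i\cap t_i^{-1}(Q_i)$ combine into one shift $t:D\to R$. With $K:=\bigcup_iK_i$, the pair $(t,K)$ is balanced and $\nu(K\cup tK)=m$.

Let $p=t^{-1}$ and $r=-1$ on $R$, and let $p$ be the identity and $r=1$ elsewhere. Then $p_*\nu=\nu|_{\overline{X\setminus R}}+t^{-1}_*\nu$ is recurrent by Lemma \ref{lem:permanence}. By (\ref{EQ:balanced}) we have $t^{-1}_*(\nu|_{tK})=g\nu|_K$ with $\frac13\leq g\leq3$, so $|1-g|\leq\frac12(1+g)$. Therefore
\[
\Big|\int_{K\cup tK} r\cdot(h\circ p)\,d\nu\Big|=\Big|\int_K h\,(1-g)\,d\nu\Big|\leq\frac12\int_K(1+g)\,d\nu=\frac m2.
\]
The complement of $K\cup tK$ contributes at most $1-m$, and $1-\frac m2\leq\frac34$.
\end{proof}

\begin{prop}\label{prop:large}
If $\nu$ is non-zero and recurrent, then $\dim L^2(\nu)\geq\cont$.
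\end{prop}

\begin{proof}
We may assume that $\nu_0:=\nu$ is a probability measure. Inductively, apply Lemma \ref{lem:folding} to $\nu_{n-1}$ to get $p_n$ and $r_n$, and put $\nu_n:=(p_n)_*\nu_{n-1}$. Let $q_n:=p_n\circ\dots\circ p_1$, with $q_0$ the identity, and let $s_n:=r_n\circ q_{n-1}$.

Fix a non-principal ultrafilter $\mathcal U$ on $\NN$. For $S\subseteq\NN$, define $w_S:X\to\{\pm1\}$ by
\[
w_S(x):=\lim_{N\to\mathcal U}\ \prod_{n\in S,\ n\leq N}s_n(x).
\]
Then $w_Sw_{S'}=w_{S\triangle S'}$. Suppose that $S\neq\emptyset$, and let $n=\min S$. Each $s_k$ with $k>n$ factors through $q_n$, so there is $h:X\to\{\pm1\}$ with
\[
w_S=s_n\cdot(h\circ q_n)=\big(r_n\cdot(h\circ p_n)\big)\circ q_{n-1}.
\]
Since $(q_{n-1})_*\nu=\nu_{n-1}$, we get $|\int w_S\,d\nu|\leq\frac34$. Hence for $S\neq S'$,
\[
\|w_S-w_{S'}\|_{L^2(\nu)}^2=2-2\int w_{S\triangle S'}\,d\nu\geq\tfrac12.
\]
So $L^2(\nu)$ has a uniformly separated subset of cardinality $\cont$.
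\end{proof}

\begin{thm}\label{thm:decomposition}
Let $\mu$ be a measure with $\dim L^2(\mu)<\cont$. Then there are countably many disjoint Borel sets $W_n$ with conull union such that each $\mu|_{W_n}$ is wandering.
\end{thm}

\begin{proof}
Take a maximal disjoint family of non-null Borel sets on which $\mu$ is wandering. It is countable, and the restriction $\nu$ of $\mu$ to the complement of its union is recurrent. As $L^2(\nu)\subseteq L^2(\mu)$, Proposition \ref{prop:large} gives $\nu=0$.
\end{proof}

\begin{ex}\label{ex:nonatomic}
Identify $X$ with a dense subset of $[0,1]$, so that $C[0,1]\subseteq\ell^\infty(X)$. The spectrum of $L^\infty[0,1]$ is extremally disconnected, so by Gleason's theorem \cite{Gle58} the inclusion $C[0,1]\to L^\infty[0,1]$ extends to a $\ast$-homomorphism on $\ell^\infty(X)$. Composing with the Lebesgue integral gives a non-atomic separable measure on $\beta X$. Its pieces in Theorem \ref{thm:decomposition} are non-atomic, separable and wandering.
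\end{ex}

\section{The Kadison--Singer theorem for separable measures}\label{sec:KS}

Separability enters the proof of Theorem \ref{introthm:KS} only through the following lemma. The use of block diagonal matrices to apply Theorem \ref{thm:MSS} to infinitely many families at once appears in \cite{Bow24}.

\begin{lem}\label{lem:selection}
Let $\mu$ be a separable probability measure and $\varepsilon>0$. Then there is $\delta>0$ with the following property. For any positive operators $(M_x)_{x\in X}$ on $\ell^2(X)$ with $\sum_xM_x\leq1$ and $\tr M_x\leq\delta$ for all $x$, there is $A\subseteq X$ such that
\begin{equation}\label{EQ:selection}
\mu(A)>1-\varepsilon \quad\text{and}\quad \Big\|\sum_{x\in A}M_x\Big\|\leq\varepsilon.
\end{equation}
\end{lem}

\begin{proof}
Suppose not. Then for each $k\in\NN$ there is a positive family $(M^k_x)_x$ with $\sum_xM_x^k\leq1$ and $\tr M^k_x\leq2^{-k}$, for which no set satisfies (\ref{EQ:selection}).

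Fix an integer $r\geq4/\varepsilon$, and let $\Omega:=\{1,\dots,r\}^X$ be the set of colourings of $X$. Regarded as a subset of $L^2(\mu)$, it has a dense sequence $(c_k)_{k\in\NN}$. Since $\mu(\{c\neq c_k\})\leq\|c-c_k\|_{L^2(\mu)}^2$, we have:
\begin{equation}\label{EQ:dense}
\text{for each } c\in\Omega \text{ there is } k \text{ with } \mu(\{x \in X: c(x)=c_k(x)\})>1-\varepsilon.
\end{equation}

We claim that some $c\in\Omega$ satisfies
\begin{equation}\label{EQ:colouring}
\Big\|\sum_{x:\,c(x)=c_k(x)}M^k_x\Big\|\leq\frac4r \quad\text{for all } k\in\NN.
\end{equation}
Fix a finite set $F\subseteq X$ and $N\in\NN$. Choose the colours $c(x)$, $x \in F$, independently and uniformly, and consider the independent random matrices
\[
Y_x:=\bigoplus_{k=1}^N\ r\cdot\mathbf 1_{\{c(x)=c_k(x)\}}\cdot\chi_FM^k_x\chi_F \qquad (x\in F)
\]
on $\ell^2(F)^{\oplus N}$. We have $\EE Y_x=\bigoplus_k\chi_FM^k_x\chi_F$. Thus $\sum_{x\in F}\EE Y_x\leq1$ and $\EE\tr Y_x\leq\sum_k2^{-k}\leq1$. By Theorem \ref{thm:MSS} with $\theta=1$, the closed set
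\[
\Omega_{F,N}:=\Big\{c\in\Omega:\ \Big\|\sum_{x\in F,\ c(x)=c_k(x)}\chi_FM^k_x\chi_F\Big\|\leq\frac4r \ \text{ for all } k\leq N\Big\}
\]
is non-empty. These sets decrease as $F$ and $N$ increase, and $\Omega$ is compact in the product topology. Any point of their intersection satisfies (\ref{EQ:colouring}).

Take such a $c$, and then take $k$ as in (\ref{EQ:dense}). The set $\{c=c_k\}$ satisfies (\ref{EQ:selection}) for the family $(M^k_x)_x$, a contradiction.
\end{proof}

\begin{cor}\label{cor:columns}
Let $\mu,\varepsilon,\delta$ be as in Lemma \ref{lem:selection}. If $\|S\|\leq1$ and $\|S\delta_x\|^2\leq\delta$ for all $x \in X$, then there is $A\subseteq X$ with $\mu(A)>1-\varepsilon$ and $\|S\chi_A\|^2\leq\varepsilon$.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:selection} to $M_x:=S\chi_{\{x\}}S^*$.
\end{proof}

A wandering measure lets us remove the large entries of a matrix, whereas Corollary \ref{cor:columns} needs small columns. We pass from one to the other through the matrix of squared entries.

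\begin{thm}\label{thm:KS}
For a separable probability measure $\mu$, the following are equivalent:
\begin{enumerate}
 \item $\mu$ is wandering;
 \item for any $T\in\B(\ell^2(X))$ with $E(T)=0$ and any $\varepsilon>0$, there is $A\subseteq X$ with $\mu(A)>1-\varepsilon$ and $\|T_A\|\leq\varepsilon$;
 \item $T\mapsto\int E(T)\,d\mu$ is the only state on $\B(\ell^2(X))$ extending $\mu$.
\end{enumerate}
\end{thm}

\begin{proof}
``(1) $\Rightarrow$ (2)'': By taking real and imaginary parts and rescaling, we may assume that $T$ is a self-adjoint contraction. Put $P(x,y):=|T(x,y)|^2$. This matrix is symmetric, with zero diagonal and row sums at most $1$. It is a contraction by the Schur test.

Say that a quantity $q(A)$ \emph{can be made small} if for each $\varepsilon>0$ there is $A\subseteq X$ with $\mu(A)>1-\varepsilon$ and $q(A)\leq\varepsilon$. We show in turn that the following can be made small:
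\[
\text{(a) } \sup_{x,y\in A}P(x,y),\qquad \text{(b) } \|P_A\|,\qquad \text{(c) } \sup_{y\in A}\sum_{x\in A}P(x,y),\qquad \text{(d) } \|T_A\|.
\]
In each step $\varepsilon>0$ is arbitrary, and $\delta\leq\varepsilon$ is given by Lemma \ref{lem:selection}.

(a). The pairs with $P(x,y)>\varepsilon$ form a loopless graph of degree at most $1/\varepsilon$. Apply Lemma \ref{lem:independent}.

(b). By (a), choose $A$ with $\mu(A)>1-\varepsilon$ such that all entries of $P_A$ are at most $\delta$. Then $\|P_A\delta_y\|^2\leq\delta\sum_xP(x,y)\leq\delta$ for all $y$. Corollary \ref{cor:columns} gives $A'$ with $\mu(A')>1-\varepsilon$ and $\|P_A\chi_{A'}\|^2\leq\varepsilon$. Hence $\mu(A\cap A')>1-2\varepsilon$ and $\|P_{A\cap A'}\|\leq\sqrt\varepsilon$.

(c). By (b), choose $A$ with $\mu(A)>1-\varepsilon$ and $\|P_A\|\leq\delta/2$. Fix a strictly positive $h_0\in\ell^2(X)$ and put $h:=\sum_{n\geq0}\delta^{-n}(P_A)^nh_0$. Then $h$ is strictly positive and $P_Ah\leq\delta h$ pointwise. It follows that
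\begin{equation}\label{EQ:up}
\sum_{y:\,h(y)\geq h(x)}P_A(x,y)\leq\delta \quad\text{for all } x\in X.
\end{equation}
Consider the diagonal operators
\[
M_x:=\sum_{y:\,h(y)\geq h(x)}P_A(x,y)\,\chi_{\{y\}}.
\]
They have trace at most $\delta$ by (\ref{EQ:up}), and $\sum_xM_x\leq1$ since the column sums of $P$ are at most $1$. Lemma \ref{lem:selection} gives $A'$ with $\mu(A')>1-\varepsilon$ and
\begin{equation}\label{EQ:down}
\sum_{x\in A':\,h(x)\leq h(y)}P_A(x,y)\leq\varepsilon \quad\text{for all } y\in X.
\end{equation}
Now let $y\in A\cap A'$. In the sum $\sum_{x\in A\cap A'}P(x,y)$, the terms with $h(x)\leq h(y)$ are controlled by (\ref{EQ:down}). The other terms are controlled by (\ref{EQ:up}) and the symmetry of $P$. So the sum is at most $\varepsilon+\delta\leq2\varepsilon$.

(d). The quantity in (c) equals $\sup_y\|T_A\delta_y\|^2$. Choose $A$ with $\mu(A)>1-\varepsilon$ for which it is at most $\delta$. Corollary \ref{cor:columns} applied to $T_A$ gives $A'$ with $\mu(A\cap A')>1-2\varepsilon$ and $\|T_{A\cap A'}\|\leq\sqrt\varepsilon$.

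``(2) $\Rightarrow$ (3)'': Let $\varphi$ be a state extending $\mu$. By the Cauchy--Schwarz inequality,
\[
|\varphi(T)-\varphi(T_A)|\leq2\|T\|\,\mu(X\setminus A)^{1/2}.
\]
Hence (2) forces $\varphi(T)=0$ whenever $E(T)=0$.

``(3) $\Rightarrow$ (1)'': Suppose that $t_*\mu\not\perp\mu$ for a shift $t:D\to R$. Then there is a non-zero measure $\nu$ on $\overline{D}$ with $\nu\leq\mu$ and $t_*\nu\leq\mu$. As $\overline{D}\cap\overline{R}=\emptyset$, we have $\nu+t_*\nu\leq\mu$. The formula
\[
\varphi(T):=\int E\big((1+V_t)^*T(1+V_t)\big)\,d\nu+\int E(T)\,d(\mu-\nu-t_*\nu)
\]
defines a state extending $\mu$. It has $\varphi(V_t)=\nu(\beta X)>0$, whereas $E(V_t)=0$.
\end{proof}

\section{Separable representations}\label{sec:reps}

Let $\A$ be a $\ast$-algebra with $\ell^\infty(X)\subseteq\A\subseteq\B(\ell^2(X))$, and $\pi$ be a representation of $\A$ on $\Hi$. Put $\D:=\pi(\ell^\infty(X))''$ and $\M:=\pi(\A)''$.

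A vector $\xi\in\Hi$ defines a measure $\mu_\xi$ by $\int f\,d\mu_\xi=\langle\pi(f)\xi,\xi\rangle$, and $f\mapsto\pi(f)\xi$ identifies $L^2(\mu_\xi)$ with $\overline{\D\xi}$. Call $\xi$ \emph{wandering} if $\mu_\xi$ is wandering. The vector corresponding to the characteristic function of a Borel set $W$ has measure $\mu_\xi|_W$. So Theorem \ref{thm:decomposition} has the following consequence.

\begin{lem}\label{lem:wandering vectors}
If $\dim\overline{\D\xi}<\cont$, then $\xi$ is an orthogonal sum of countably many wandering vectors in $\overline{\D\xi}$.
\end{lem}

Let $e_\xi\in\D$ be the projection onto $\overline{\D'\xi}$. For $a\in\D'$ we have $\mu_{a\xi}\leq\|a\|^2\mu_\xi$. Passing to norm limits gives
\begin{equation}\label{EQ:ac}
\mu_\zeta\ll\mu_\xi \quad\text{for all } \zeta\in e_\xi\Hi.
\end{equation}

\begin{defn}
A projection $e\in\D$ is \emph{diagonalising} if $e\pi(T)e=\pi(E(T))e$ for all $T\in\A$.
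\end{defn}

\begin{lem}\label{lem:diagonalising}
Suppose that $\A$ is a $C^*$-algebra. If $\mu_\xi$ is separable and wandering, then $e_\xi$ is diagonalising.
\end{lem}

\begin{proof}
Let $\zeta\in e_\xi\Hi$ be a unit vector. By (\ref{EQ:ac}), the measure $\mu_\zeta$ is separable and wandering. The state $\langle\pi(\cdot)\zeta,\zeta\rangle$ extends from $\A$ to a state on $\B(\ell^2(X))$. So Theorem \ref{thm:KS} gives $\langle\pi(T)\zeta,\zeta\rangle=\langle\pi(E(T))\zeta,\zeta\rangle$ for all $T\in\A$. Now polarise.
\end{proof}

\begin{lem}\label{lem:structure}
Suppose that the supremum of the diagonalising projections is $1$. Then $\pi$ is of type I and is equivalent to $\Ind\sigma$ for some representation $\sigma$ of $\ell^\infty(X)$. If $\pi$ is irreducible, then it is equivalent to $\pi_\omega$ for some $\omega\in\beta X$.
\end{lem}

\begin{proof}
If $e$ is diagonalising, then $e\M e=\D e$. Hence $e$ is an abelian projection of $\M$, and each subprojection of $e$ in $\M$ lies in $\D$ and is diagonalising.

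Take a maximal family of non-zero diagonalising projections with mutually orthogonal central supports in $\M$. Its sum $e$ is diagonalising. Let $z$ be the central support of $e$. If $z\neq1$, the hypothesis gives a diagonalising projection $f$ with $f(1-z)\neq0$, and $f(1-z)$ could be added to the family. So $z=1$, and $\M$ is of type I.

Let $\sigma$ be the representation of $\ell^\infty(X)$ on $e\Hi$. For $S,T\in\A$ and $\zeta,\zeta'\in e\Hi$,
\[
\langle\pi(S)\zeta,\pi(T)\zeta'\rangle=\langle\sigma(E(T^*S))\zeta,\zeta'\rangle.
\]
By (\ref{EQ:induced}), the map $S\otimes\zeta\mapsto\pi(S)\zeta$ is an isometry intertwining $\Ind\sigma$ with $\pi$. It has dense range because $z=1$. If $\pi$ is irreducible, the abelian projection $e$ has rank one, so $\sigma$ is evaluation at a point of $\beta X$.
\end{proof}

\begin{thm}\label{thm:main}
Let $\A$ be a $C^*$-algebra with $\ell^\infty(X)\subseteq\A\subseteq\B(\ell^2(X))$. Every separable representation of $\A$ is of type I and is induced from a representation of $\ell^\infty(X)$. Every irreducible separable representation of $\A$ is equivalent to some $\pi_\omega$.
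\end{thm}

\begin{proof}
All the measures $\mu_\xi$ are separable. By Lemma \ref{lem:wandering vectors}, the wandering vectors span a dense subspace. By Lemma \ref{lem:diagonalising}, each of them lies in the range of a diagonalising projection. So Lemma \ref{lem:structure} applies.
\end{proof}

For irreducible representations, a single separable vector measure is enough.

\begin{cor}\label{cor:pure}
A pure state $\varphi$ on $\B(\ell^2(X))$ is diagonalisable if and only if its restriction to some atomic masa has a separable GNS space.
\end{cor}

\begin{proof}
A diagonalisable state restricts to a character on an atomic masa. For the converse, we may assume that the masa is $\ell^\infty(X)$. Let $(\pi,\xi)$ be the GNS pair of $\varphi$, so that $\overline{\D\xi}$ is separable. Lemmas \ref{lem:wandering vectors} and \ref{lem:diagonalising} give a non-zero diagonalising projection. It is abelian and $\pi$ is irreducible, so it has rank one. A unit vector $\eta$ in its range therefore has the state $T\mapsto E(T)(\omega)$ for some $\omega\in\beta X$. By Kadison's transitivity theorem, $\xi=\pi(u)\eta$ for a unitary $u\in\B(\ell^2(X))$. Then $\varphi(T)=\lim_{x\to\omega}\langle Tu\delta_x,u\delta_x\rangle$.
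\end{proof}

\section{Uniform Roe algebras}\label{sec:Roe}

In this section $X$ is a space, as in Section \ref{ssec:Roe}.

\subsection{Limit operator representations}
For finite propagation operators, Lemma \ref{lem:diagonalising} can be replaced by a direct argument. It needs neither separability nor norm continuity.

\begin{thm}\label{thm:Roe}
Every representation $\pi$ of $\CC_u[X]$ of dimension less than $\cont$ extends to $C^*_u(X)$, is of type I and is induced from $\ell^\infty(X)$. An irreducible representation of $C^*_u(X)$ either is equivalent to some $\Phi_\omega$ or has dimension $\cont$.
\end{thm}

\begin{proof}
Let $\xi$ be a wandering vector and $\zeta,\zeta'\in e_\xi\Hi$. Let $t$ be a shift which is also a partial translation. The measure of $\pi(V_t)\zeta$ is $t_*\mu_\zeta$, which is singular to $\mu_{\zeta'}$ by (\ref{EQ:ac}). Vectors with mutually singular measures are orthogonal, so $e_\xi\pi(V_t)e_\xi=0$.

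For $T\in\CC_u[X]$, the non-zero off-diagonal entries lie on a graph of bounded degree. Splitting it into matchings, we write $T=E(T)+\sum_{i=1}^nf_iV_{t_i}$ with $f_i\in\ell^\infty(X)$ and shifts $t_i$ as above. Hence $e_\xi$ is diagonalising.

By Lemmas \ref{lem:wandering vectors} and \ref{lem:structure}, the representation $\pi$ is of type I and induced. In particular it extends to $C^*_u(X)$. If it is irreducible, then it is equivalent to some $\pi_\omega\cong\Phi_\omega$. Finally, $C^*_u(X)$ has cardinality $\cont$, so its cyclic representations have dimension at most $\cont$.
\end{proof}

\begin{ex}
The bound $\cont$ is sharp. An invariant mean on $\ZZ$, composed with $E$, is a trace on $C^*_u(\ZZ)$. Its GNS representation is of type II$_1$, because $C^*_u(\ZZ)$ contains unital copies of all matrix algebras.

Now let $I$ be a maximal ideal of $C^*_u(\ZZ)$. The quotient is simple, unital and nuclear. For $\omega\notin U(I)$ it acts irreducibly on the infinite-dimensional space $\ell^2(\ZZ(\omega))$, so it is not a type I algebra. Nevertheless, all its separable representations are of type I.
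\end{ex}

\subsection{Geometric and ghostly ideals}

\begin{thm}\label{thm:ideals}
Let $I,J$ be ideals in $C^*_u(X)$.
\begin{enumerate}
 \item We have $U(I)=U(J)$ if and only if $I$ and $J$ are annihilated by the same separable representations of $C^*_u(X)$. For $I\subseteq J$, this holds if and only if $J/I$ has no non-zero separable representation.
 \item The ideal $\tilde{I}(U(I))$ is the intersection of the kernels of the separable representations annihilating $I$. Hence $I$ is ghostly if and only if it is an intersection of kernels of separable representations.
 \item The ideal $J$ is geometric if and only if every non-zero quotient of $J$ has a non-zero separable representation.
\end{enumerate}
\end{thm}

\begin{proof}
We first check that
\begin{equation}\label{EQ:kill}
\Phi_\omega(I)=0 \iff \omega\notin U(I).
\end{equation}
If $\omega\notin U(I)$, then $I\subseteq\tilde{I}(U(I))\subseteq\ker\Phi_\omega$ by Proposition \ref{prop:WZ}. If $\omega\in U(I)$, choose $A\subseteq X$ with $\omega\in\overline{A}\subseteq U(I)$. Then $\chi_A\in I$ by the same proposition, and $\Phi_\omega(\chi_A)\delta_\omega=\delta_\omega$.

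Let $\pi$ be a separable representation. By Theorem \ref{thm:Roe} and (\ref{EQ:kernel}), there is a closed set $F\subseteq\beta X$ with $\ker\pi=\bigcap_{\omega\in F}\ker\Phi_\omega$. Hence
\begin{equation}\label{EQ:kill2}
\pi(I)=0 \iff F\cap U(I)=\emptyset.
\end{equation}

(1). If $U(I)=U(J)$, use (\ref{EQ:kill2}). If $U(I)\neq U(J)$, then by (\ref{EQ:kill}) some $\Phi_\omega$ annihilates exactly one of the two ideals. For the second statement, note that a representation of $J/I$ extends to $C^*_u(X)/I$ on the same Hilbert space. Conversely, a representation which annihilates $I$ but not $J$ restricts to a non-zero representation of $J/I$ on a subspace.

(2). By (1), a separable representation annihilating $I$ also annihilates $\tilde{I}(U(I))$. The representations $\Phi_\omega$ with $\omega\notin U(I)$ are among these, and their kernels intersect in $\tilde{I}(U(I))$.

(3). The ideals of $J$ are the ideals of $C^*_u(X)$ contained in $J$. By Proposition \ref{prop:WZ}, the ideal $J$ is geometric if and only if $U(I)\neq U(J)$ for every ideal $I\subsetneq J$. Now apply (1).
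\end{proof}

\begin{cor}\label{cor:A}
An operator in $C^*_u(X)$ is a ghost if and only if it vanishes in every separable representation of $C^*_u(X)/\K(\ell^2(X))$. Moreover, the following are equivalent:
\begin{enumerate}
 \item $X$ has Property A;
 \item for all ideals $I\subsetneq J$, the algebra $J/I$ has a non-zero separable representation;
 \item the separable representations of $C^*_u(X)/\K(\ell^2(X))$ separate its points.
\end{enumerate}
\end{cor}

\begin{proof}
The first statement is Theorem \ref{thm:ideals}(2) for $I=\K(\ell^2(X))$. So (3) says that $I(X)=\tilde{I}(X)$. By Theorem \ref{thm:ideals}(1), condition (2) says that $I(U)=\tilde{I}(U)$ for all $U$. Apply Proposition \ref{prop:RW}.
\end{proof}

\subsection{Quasi-local algebras}
The \emph{uniform quasi-local algebra} $C^*_{uq}(X)$ consists of the operators $T$ for which $\sup\{\|\chi_AT\chi_B\|: d(A,B)>R\}$ tends to $0$ as $R\to\infty$. It contains $C^*_u(X)$, and Ozawa \cite{Oza23} showed that the inclusion is proper for expanders.

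\begin{cor}\label{cor:ql}
Every separable representation $\pi$ of $C^*_u(X)$ extends uniquely to a representation of $C^*_{uq}(X)$ on the same Hilbert space.
\end{cor}

\begin{proof}
For $T\in C^*_{uq}(X)$, let $T^{(R)}\in\CC_u[X]$ be obtained by deleting the entries with $d(x,y)>R$. Quasi-locality gives
\begin{equation}\label{EQ:truncation}
\big\|E\big((T-T^{(R)})^*(T-T^{(R)})\big)\big\|=\sup_{x}\|(T-T^{(R)})\delta_x\|^2\longrightarrow0.
\end{equation}
Write $\pi=\Ind\sigma$. By (\ref{EQ:induced}) and (\ref{EQ:truncation}), inducing $\sigma$ to $C^*_{uq}(X)$ gives the same Hilbert space. This proves existence.

Let $\tilde\pi$ be any extension and $\xi$ be a wandering vector. Lemma \ref{lem:diagonalising} for $\tilde\pi$, together with (\ref{EQ:truncation}), gives $\tilde\pi(T)\xi=\lim_R\pi(T^{(R)})\xi$. The wandering vectors span a dense subspace, so $\tilde\pi$ is determined by $\pi$.
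\end{proof}

\section{Open questions}\label{sec:questions}

The implication ``(3) $\Rightarrow$ (1)'' in Theorem \ref{thm:KS} holds for all probability measures. Our proof of the converse uses separability in Lemma \ref{lem:selection}.

\begin{Q}\label{Q1}
Does every wandering probability measure on $\beta X$ have a unique extension to a state on $\B(\ell^2(X))$?
\end{Q}

By Theorem \ref{thm:decomposition} and the arguments of Section \ref{sec:reps}, a positive answer would also settle the next question, which Theorem \ref{thm:Roe} answers for uniform Roe algebras.

\begin{Q}
Can one prove, without additional set-theoretic axioms, that Theorem \ref{thm:main} holds for all representations of dimension less than $\cont$?
\end{Q}

\begin{thebibliography}{99}

\bibitem{Ake70}
Charles~A. Akemann.
\newblock Separable representations of a $W^*$-algebra.
\newblock {\em Proc. Amer. Math. Soc.}, 24:354--355, 1970.

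\bibitem{AW08}
Charles~A. Akemann and Nik Weaver.
\newblock $\mathcal{B}(H)$ has a pure state that is not multiplicative on any masa.
\newblock {\em Proc. Natl. Acad. Sci. USA}, 105:5313--5314, 2008.

\bibitem{And79}
Joel Anderson.
\newblock Extensions, restrictions, and representations of states on $C^*$-algebras.
\newblock {\em Trans. Amer. Math. Soc.}, 249:303--329, 1979.

\bibitem{And81}
Joel Anderson.
\newblock A conjecture concerning the pure states of $\mathcal{B}(H)$ and a related theorem.
\newblock In {\em Topics in modern operator theory}, pages 27--43. Birkh\"auser, 1981.

\bibitem{BBFKVW22}
Florent~P. Baudier, Bruno~M. Braga, Ilijas Farah, Ana Khukhro, Alessandro Vignati, and Rufus Willett.
\newblock Uniform Roe algebras of uniformly locally finite metric spaces are rigid.
\newblock {\em Invent. Math.}, 230:1071--1100, 2022.

\bibitem{Bow23}
Marcin Bownik.
\newblock On Akemann--Weaver conjecture.
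\newblock arXiv:2303.12954, 2023.

\bibitem{Bow24}
Marcin Bownik.
\newblock Selector form of Weaver's conjecture and frame sparsification.
\newblock arXiv:2405.18235, 2024.

\bibitem{BBE26}
Bruno~M. Braga, Alcides Buss, and Ruy Exel.
\newblock Dynamics in large scale geometry.
\newblock arXiv:2604.24452, 2026.

\bibitem{Bra18}
Petter Br\"and\'en.
\newblock Hyperbolic polynomials and the Kadison--Singer problem.
\newblock arXiv:1809.03255, 2018.

\bibitem{Cal41}
John~W. Calkin.
\newblock Two-sided ideals and congruences in the ring of bounded operators in Hilbert space.
\newblock {\em Ann. of Math. (2)}, 42:839--873, 1941.

\bibitem{CW04}
Xiaoman Chen and Qin Wang.
\newblock Ideal structure of uniform Roe algebras of coarse spaces.
\newblock {\em J. Funct. Anal.}, 216:191--211, 2004.

\bibitem{CW05}
Xiaoman Chen and Qin Wang.
\newblock Ghost ideals in uniform Roe algebras of coarse spaces.
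\newblock {\em Arch. Math. (Basel)}, 84:519--526, 2005.

\bibitem{FF57}
Jacob Feldman and James M.~G. Fell.
\newblock Separable representations of rings of operators.
\newblock {\em Ann. of Math. (2)}, 65:241--249, 1957.

\bibitem{Gle58}
Andrew~M. Gleason.
\newblock Projective topological spaces.
\newblock {\em Illinois J. Math.}, 2:482--489, 1958.

\bibitem{Gli61}
James Glimm.
\newblock Type I $C^*$-algebras.
\newblock {\em Ann. of Math. (2)}, 73:572--612, 1961.

\bibitem{GQW26}
Liang Guo, Jin Qian, and Qin Wang.
\newblock Ultrarank and ideal structure of uniform Roe algebras.
\newblock arXiv:2611.34387, 2026.

\bibitem{HLS02}
Nigel Higson, Vincent Lafforgue, and Georges Skandalis.
\newblock Counterexamples to the Baum-Connes conjecture.
\newblock {\em Geom. Funct. Anal.}, 12:330--354, 2002.

\bibitem{KS59}
Richard~V. Kadison and Isadore~M. Singer.
\newblock Extensions of pure states.
\newblock {\em Amer. J. Math.}, 81:383--400, 1959.

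\bibitem{Kos20}
Piotr Koszmider.
\newblock A non-diagonalizable pure state.
\newblock {\em Proc. Natl. Acad. Sci. USA}, 117:33084--33089, 2020.

\bibitem{Mah64}
Dorothy Maharam.
\newblock Incompressible transformations.
\newblock {\em Fund. Math.}, 56:35--50, 1964.

\bibitem{MSS15}
Adam~W. Marcus, Daniel~A. Spielman, and Nikhil Srivastava.
\newblock Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem.
\newblock {\em Ann. of Math. (2)}, 182:327--350, 2015.

\bibitem{Oza23}
Narutaka Ozawa.
\newblock Embeddings of matrix algebras into uniform Roe algebras and quasi-local algebras.
\newblock arXiv:2310.03677, 2023.

\bibitem{Roe03}
John Roe.
\newblock {\em Lectures on coarse geometry}, volume~31 of {\em University Lecture Series}.
\newblock Amer. Math. Soc., 2003.

\bibitem{RW14}
John Roe and Rufus Willett.
\newblock Ghostbusting and property A.
\newblock {\em J. Funct. Anal.}, 266:1674--1684, 2014.

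\bibitem{SW17}
J\'an \v{S}pakula and Rufus Willett.
\newblock A metric approach to limit operators.
\newblock {\em Trans. Amer. Math. Soc.}, 369:263--308, 2017.

\bibitem{WZ23}
Qin Wang and Jiawen Zhang.
\newblock Ghostly ideals in uniform Roe algebras.
\newblock arXiv:2301.04921, 2023.

\end{thebibliography}

\end{document}
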